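\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\dive}{div}
\newcommand{\ddbar}{i\partial\bar\partial}

\begin{document}
\title{Futaki invariants of orbifold resolutions by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper we derive by a short rescaling argument the expansion, due to Arezzo, Della Vedova and Mazzieri, of the Futaki invariant on resolutions of K\"ahler orbifolds with isolated singularities.
Their formula holds as stated for crepant resolutions, but in general it lacks one term, which we compute and show by an example to be necessary.
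\end{abstract}

\section{Introduction}

In this paper we study how the Futaki invariant changes when the isolated singular points of a compact K\"ahler orbifold $(M,\omega)$ of dimension $m$ are replaced by small exceptional divisors.
The invariant obstructs constant scalar curvature K\"ahler (cscK) metrics, so its expansion restricts the position of the points that can be resolved by such metrics.

The main theorem of Arezzo, Della Vedova and Mazzieri \cite[Theorem 2.3]{ADM} concerns the adiabatic classes $\Omega_\varepsilon=\pi^*[\omega]+\varepsilon\sum_{p\in S}[\xi_p]$ on a resolution $\pi:M'\to M$.
In the notation recalled in Section \ref{sec:futaki}, it asserts that
\begin{multline}\label{eq:ADM}
\Fut(V,\Omega_\varepsilon)
= \Fut(\pi_*V,\omega)
+ \varepsilon^{m-1} \sum_{p \in S} (u(p) - \underline{u})\, b_p \\
- \varepsilon^m \sum_{p \in S} \bigl(\underline{s}\, (u(p) - \underline{u}) + \Delta u(p)\bigr) a_p + O(\varepsilon^{m+1}),
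\end{multline}
where
\begin{equation}\label{eq:ab}
a_p=\int_{X_p}\frac{\xi_p^m}{m!},
\qquad
b_p=\int_{X_p}\frac{\rho_p\wedge\xi_p^{m-1}}{(m-1)!}.
\end{equation}

Their argument expands integrals of equivariant forms in powers of $\varepsilon$ and evaluates the mixed terms one at a time, by concentrating $\xi_p$ on the exceptional set.
The same method is applied to projective varieties in \cite{AD}.
Blow-ups of smooth points had been treated algebraically by Stoppa \cite{St} and Sz\'ekelyhidi \cite{Sz1}, and through localization by Li--Shi \cite{LS} and Cherveny \cite{Ch}.
The work closest to ours is \cite[Proposition 35]{Sz2}, where Sz\'ekelyhidi observes that the effect of a blow-up is local and can therefore be computed on projective space.

We borrow this locality, and replace the computation on a model by homogeneity.
The class $[\omega]$ contains a metric which equals $\varepsilon$ times a flat metric on a \emph{fixed} ball around each singular point.
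Exchanging it there for $\varepsilon$ times a fixed metric on the resolved ball gives a metric in $\Omega_\varepsilon$.
The dependence of the Futaki invariant on $\varepsilon$ can then be read off exactly.
No equivariant forms are used and no mixed terms arise.

The main result, Theorem \ref{thm:main}, is proved in the full generality of \cite{ADM}.
It differs from \eqref{eq:ADM} by a term $\varepsilon^m\sum_p\kappa_p$, where $\kappa_p$ is given explicitly by the discrepancies of the resolution.
This difference cannot be avoided, because \emph{formula \eqref{eq:ADM} is false as stated}.
More precisely:
\begin{enumerate}
\item The terms of \eqref{eq:ADM} of order less than $m$ are always correct.
\item The whole of \eqref{eq:ADM} holds if and only if $\sum_p\kappa_p=0$. This is so for all crepant resolutions, in particular for Ricci-flat local models.
\item Formula \eqref{eq:ADM} fails for the minimal resolution of $\mathbf P(1,1,3)$. This is checked in Section \ref{sec:example} by a direct calculation, independent of our theorem.
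\end{enumerate}

\section{The Futaki invariant of an adiabatic class}\label{sec:futaki}

Throughout, $(M,\omega)$ is a compact connected K\"ahler orbifold of dimension $m\geq2$ with finite singular set $S$.
The points $p\in S$ have disjoint neighborhoods $U_p$, each the quotient of a ball in $\mathbf C^m$ by a non-trivial finite group $\Gamma_p\subset U(m)$ acting freely off the origin.
Objects on $U_p$ are identified with invariant objects on the ball, and are called smooth if they are smooth there.

For a K\"ahler form $ig_{j\bar k}dz^j\wedge d\bar z^k$ the Laplacian is $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$, and the scalar curvature $s$ is the trace of the Ricci form $\rho$.
These are the normalizations of \cite{ADM}.
An underline denotes the mean value over $(M,\omega)$.

\subsection{Resolutions and adiabatic classes}\label{sec:classes}

Let $\pi:M'\to M$ be a resolution, modelled over $U_p$ on a resolution $X_p\to\mathbf C^m/\Gamma_p$ and biholomorphic over $M\setminus S$.
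Let
\[
\eta_p=\xi_p+\ddbar\varphi_p
\]
be a K\"ahler form on $X_p$, with Ricci form $\rho_p$, where $\xi_p$ has compact support in $\pi^{-1}(U_p)$.
We need no condition on $\eta_p$ at infinity.
The adiabatic classes are
\[
\Omega_\varepsilon=\pi^*[\omega]+\varepsilon\sum_{p\in S}[\xi_p].
\]
Here $\pi^*[\omega]$ is represented by any form in $[\omega]$ which vanishes near $S$.
The form $\pi^*\omega$ itself is in general singular along $\pi^{-1}(S)$, so the Futaki invariant of $\pi^*\omega+\varepsilon\sum\xi_p$ in \cite{ADM} has to be read as that of its class.

We may replace $\xi_p$ by any compactly supported form $\xi$ on $\pi^{-1}(U_p)$ cohomologous to $\eta_p$, without changing $\Omega_\varepsilon$, $a_p$ or $b_p$.
Indeed, a primitive of $\xi-\xi_p$ is closed near the boundary.
It is exact there because $H^1(S^{2m-1}/\Gamma_p,\mathbf R)=0$, so it can be chosen with compact support.

For a prime divisor $E\subset\pi^{-1}(p)$ let $k_E$ be its discrepancy.
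This means that $|\Gamma_p|k_E$ is the order along $E$ of $(dz^1\wedge\dots\wedge dz^m)^{\otimes|\Gamma_p|}$.
The resolution is crepant if all the $k_E$ vanish.

\subsection{Vector fields and their potentials}

Let $V$ be a real holomorphic vector field on $M'$.
By Hartogs' theorem it induces a holomorphic vector field $\pi_*V$ on $M$.
Its value at $p\in S$ is fixed by $\Gamma_p$, hence zero.
Our only assumption is that $\pi_*V$ is Hamiltonian:
\[
\iota_{\pi_*V}\,\omega=du.
\]
This holds in the setting of \cite{ADM}, where $V$ is Hamiltonian for $\pi^*\omega+\varepsilon\sum\xi_p$ for small $\varepsilon$.
Indeed, two values of $\varepsilon$ give by linearity a primitive $u$ on $M\setminus S$, and $u$ extends smoothly to each chart by the Poincar\'e lemma.

Put $Z=iV^{1,0}$, on both $M'$ and $M$.
A \emph{potential} for a K\"ahler form $\sigma$ is a smooth complex function $w$ with $\iota_Z\sigma=i\bar\partial w$, that is $Z^j=g^{j\bar k}w_{\bar k}$.
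The real potentials are the Hamiltonians of $V$.
If $w$ is a potential for $\sigma$, then $\dive Z=\Delta w$, and $w+Z\phi$ is a potential for $\sigma+\ddbar\phi$.
On a compact manifold or orbifold we set
\[
I_\ell=\int w^\ell\,\frac{\sigma^m}{m!},\qquad
J_\ell=\int w^\ell s\,\frac{\sigma^m}{m!}\qquad(\ell=0,1),
\]
so that the Futaki invariant is
\begin{equation}\label{eq:deffut}
\Fut=J_1-I_1\,\frac{J_0}{I_0}.
\end{equation}
It depends only on $V$ and $[\sigma]$, by the following classical fact \cite{Ca2,Fu}.

\begin{prop}\label{prop:invariance}
The integrals $I_0,I_1,J_0,J_1$ do not change when $(\sigma,w)$ is replaced by $(\sigma+\ddbar\phi,\,w+Z\phi)$, provided the new form is K\"ahler.
\end{prop}

The usual proof applies to orbifolds.
The integrals $I_0$ and $J_0$ are cohomological.
After integration by parts, the first variations of $I_1$ and $J_1$ are the integrals of $\phi\,(\Delta w-\dive Z)$ and of $g^{j\bar k}\phi_j(\partial_{\bar k}\dive Z+R_{l\bar k}Z^l)$, and both integrands vanish.

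The local models have a natural potential.

\begin{lem}\label{lem:potential}
On $U_p\setminus\{p\}$ one has $\eta_p=\ddbar\psi_p$ for a smooth real function $\psi_p$.
The function $v_p=Z\psi_p$ extends smoothly to $\pi^{-1}(U_p)$, and its restriction to $\pi^{-1}(p)$ does not depend on the choice of $\psi_p$.
\end{lem}

\begin{proof}
Since $m\geq2$, a closed positive $(1,1)$-form on a punctured ball extends to the ball as a closed positive current \cite{Ha}.
Such a current is $\ddbar$ of a function, which is smooth wherever the current is.
Averaging over $\Gamma_p$ gives $\psi_p$.

Quotient singularities are rational \cite[Proposition 5.15]{KM}, so $H^1(\pi^{-1}(U_p),\mathcal O)=0$.
Hence the $\bar\partial$-closed form $\iota_Z\eta_p$ equals $i\bar\partial w$ for a smooth function $w$ on $\pi^{-1}(U_p)$.
The function $w-Z\psi_p$ is holomorphic on $U_p\setminus\{p\}$ and extends to $U_p$ by Hartogs' theorem, so $Z\psi_p$ is smooth on $\pi^{-1}(U_p)$.
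Finally, two choices of $\psi_p$ differ by a pluriharmonic function, which extends across $p$, and $Z(p)=0$.
\end{proof}

We can now define the term missing from \eqref{eq:ADM}:
\begin{equation}\label{eq:kappa}
\kappa_p=-2\pi\sum_{E\subset\pi^{-1}(p)}k_E\int_E v_p\,\frac{\eta_p^{m-1}}{(m-1)!}.
\end{equation}

\subsection{A pair of K\"ahler metrics}\label{sec:metrics}

We use twice a standard gluing device.
Let $\phi_0,\phi_1$ be smooth, $\Gamma_p$-invariant and strictly plurisubharmonic near a closed spherical shell, with $\phi_0>\phi_1$ on the inner sphere and $\phi_0<\phi_1$ on the outer one.
Their regularized maximum \cite[Lemma I.5.18]{De} is a function of the same kind, equal to $\phi_0$ near the inner sphere and to $\phi_1$ near the outer one.
We say that it \emph{joins} $\phi_0$ to $\phi_1$.

Fix $p\in S$, which we omit from the notation for the objects built below.
The holomorphic isometries of a small geodesic ball in the chart which fix its center form a compact group.
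This group contains $\Gamma_p$ and the flow of $\pi_*V$.
By the linearization theorem for compact groups \cite{BM}, it acts unitarily in suitable holomorphic coordinates $z$ with $\omega=\ddbar|z|^2$ at the origin.
Averaging a local K\"ahler potential, we get $\omega=\ddbar h$ with $h=|z|^2+O(|z|^3)$ invariant.
Then $u-Zh$ is real and holomorphic, hence constant.
Moreover $Z$ is linear, so its Euclidean divergence $\dive_0Z$ is constant, and at a zero of $Z$ the divergence is the same for all volume forms.
Thus
\begin{equation}\label{eq:linear}
u=u(p)+Zh,\qquad \dive_0Z=\Delta u(p).
\end{equation}
Choose small radii $0<r<R$ and a number $\tau$ such that $h<\tau$ on $\{|z|=r\}$ and $h>\tau$ on $\{|z|=R\}$.
Put $N=\{|z|\leq r\}/\Gamma_p$ and $N'=\pi^{-1}(N)$.

\medskip
\emph{The models.}
Choose $q=A|z|^2-B$, with $A>0$, such that $q<\psi_p$ on $\{|z|=r/2\}$ and $q>\psi_p$ on $\{|z|=r\}$.
Joining $\psi_p$ to $q$ gives a function $\Psi$ on $N\setminus\{p\}$, equal to $\psi_p$ for $|z|\leq r/2$.
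We obtain two K\"ahler forms with potentials,
\[
(\eta,v)=(\ddbar\Psi,\,Z\Psi)\ \text{ on }N',\qquad
(\eta_0,v_0)=(\ddbar q,\,Zq)\ \text{ on }N.
\]
They agree near the boundary and do not depend on $\varepsilon$.
The form $\eta_0$ is flat, while $(\eta,v)=(\eta_p,v_p)$ near $\pi^{-1}(p)$.

\medskip
\emph{The global metrics.}
For small $\varepsilon>0$ we can join $\tau+\varepsilon q$ to $h$ across $\{r\leq|z|\leq R\}$.
This gives a function $h_\varepsilon$ equal to $\tau+\varepsilon q$ on $N$.
Extend $h_\varepsilon-h$ by zero and put
\[
\tilde\omega_\varepsilon=\omega+\sum_{p\in S}\ddbar(h_\varepsilon-h),\qquad
\tilde u_\varepsilon=u+\sum_{p\in S}Z(h_\varepsilon-h).
\]
This is a K\"ahler form on $M$ with a potential, and by \eqref{eq:linear}
\begin{equation}\label{eq:onN}
(\tilde\omega_\varepsilon,\tilde u_\varepsilon)=(\varepsilon\eta_0,\;u(p)+\varepsilon v_0)\quad\text{on }N.
\end{equation}
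Define a K\"ahler form with a potential on $M'$ by
\begin{equation}\label{eq:onN'}
(\omega_\varepsilon,u_\varepsilon)=(\varepsilon\eta,\;u(p)+\varepsilon v)\quad\text{on }N',
\end{equation}
and by $(\omega_\varepsilon,u_\varepsilon)=(\tilde\omega_\varepsilon,\tilde u_\varepsilon)$ outside the sets $N'$.

\medskip
\emph{The class.}
Let $\chi$ be a cut-off function equal to $1$ near $p$ and supported in $\{|z|<r/2\}$.
By Subsection \ref{sec:classes} we may take $\xi_p=\eta_p-\ddbar((1-\chi)\psi_p)$, which is supported in the interior of $N'$.
Then
\begin{equation}\label{eq:eta}
\eta=\xi_p+\ddbar\theta,\qquad \theta=\Psi-\chi\psi_p,
\end{equation}
where $\theta=0$ near $p$ and $\theta=q$ near $\partial N$.
Extending $\theta-q$ by zero, we find
\[
\omega_\varepsilon-\varepsilon\sum_{p\in S}\xi_p=\tilde\omega_\varepsilon+\varepsilon\sum_{p\in S}\ddbar(\theta-q).
\]
The right hand side lies in $[\omega]$ and vanishes near $S$.
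Hence $[\omega_\varepsilon]=\Omega_\varepsilon$.

\subsection{The expansion}

Write $\mu=\eta^m/m!$ and $\mu_0=\eta_0^m/m!$.
Three integrals of the models will appear.

\begin{lem}\label{lem:local}
One has
\[
\int_{N'}\mu-\int_N\mu_0=a_p,\qquad
\int_{N'}s_\eta\,\mu=b_p,\qquad
\int_{N'}v\,s_\eta\,\mu=\kappa_p-\Delta u(p)\,a_p.
\]
\end{lem}

\begin{proof}
By \eqref{eq:eta} and Stokes' theorem,
\[
\int_{N'}(\eta^m-\xi_p^m)=\int_{\partial N}i\bar\partial q\wedge\eta_0^{m-1}=\int_N\eta_0^m.
\]
The Ricci form $\rho_\eta$ vanishes near the boundary and differs from $\rho_p$ by an exact form, so
\[
\int_{N'}\rho_\eta\wedge\eta^{m-1}=\int_{N'}\rho_\eta\wedge\xi_p^{m-1}=\int_{N'}\rho_p\wedge\xi_p^{m-1}.
\]
These are the first two identities.

For the third, let $F=\log(\mu_0/\mu)$, which vanishes near the boundary.
Locally $F$ is a smooth function plus $|\Gamma_p|^{-1}\log|f|^2$, where $f$ is meromorphic with divisor $|\Gamma_p|\sum k_EE$.
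Hence $F$ and its gradient are integrable, and the Poincar\'e--Lelong formula gives $\ddbar F=\rho_\eta+2\pi\sum k_E[E]$.
Pairing with $v\,\eta^{m-1}/(m-1)!$ yields
\[
\int_{N'}v\,s_\eta\,\mu=\kappa_p+\int_{N'}F\,\Delta_\eta v\;\mu.
\]
The divergence of $Z$ is $\Delta_\eta v$ with respect to $\mu$, and $\Delta u(p)$ with respect to $\mu_0=e^F\mu$.
Thus $ZF=\Delta u(p)-\Delta_\eta v$, and
\[
\int_{N'}F\,\Delta_\eta v\;\mu=-\int_{N'}(ZF)\,\mu=\int_{N'}\Delta_\eta v\;\mu-\Delta u(p)\int_{N'}\mu.
\]
Since $Z$ has the same flux through the boundary for $\mu$ and for $\mu_0$, the first integral on the right equals $\Delta u(p)\int_N\mu_0$.
The right hand side is therefore $-\Delta u(p)\,a_p$.
\end{proof}

\begin{thm}\label{thm:main}
For small $\varepsilon>0$ the class $\Omega_\varepsilon$ is K\"ahler, and as $\varepsilon\to0$
\begin{multline*}
\Fut(V,\Omega_\varepsilon)
= \Fut(\pi_*V,\omega)
+ \varepsilon^{m-1} \sum_{p \in S} (u(p) - \underline{u})\, b_p \\
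- \varepsilon^m \sum_{p \in S} \bigl(\underline{s}\, (u(p) - \underline{u}) + \Delta u(p)\bigr) a_p
+\varepsilon^m\sum_{p\in S}\kappa_p+ O(\varepsilon^{m+1}),
\end{multline*}
with $a_p$, $b_p$ as in \eqref{eq:ab} and $\kappa_p$ as in \eqref{eq:kappa}.
\end{thm}

\begin{proof}
Let $I_\ell,J_\ell$ be the integrals of $(\omega,u)$, and $I'_\ell,J'_\ell$ those of $(\omega_\varepsilon,u_\varepsilon)$.
Normalize $u$ so that $\underline u=0$.
Then $I_1=0$, $J_1=\Fut(\pi_*V,\omega)$ and $J_0/I_0=\underline s$.

By Proposition \ref{prop:invariance} we may compute $I_\ell,J_\ell$ with $(\tilde\omega_\varepsilon,\tilde u_\varepsilon)$.
The primed and unprimed integrands then agree except on the sets $N'$ and $N$, where they are given by \eqref{eq:onN'} and \eqref{eq:onN}.
Multiplying a metric by $\varepsilon$ multiplies its volume form by $\varepsilon^m$ and its scalar curvature by $\varepsilon^{-1}$, and $\eta_0$ is flat.
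So Lemma \ref{lem:local} gives the exact identities
\begin{align*}
I_0'&=I_0+\varepsilon^m\sum_p a_p,\\
I_1'&=\varepsilon^m\sum_p u(p)\,a_p+\varepsilon^{m+1}\sum_p\Bigl(\int_{N'}v\,\mu-\int_Nv_0\,\mu_0\Bigr),\\
J_0'&=J_0+\varepsilon^{m-1}\sum_p b_p,\\
J_1'&=J_1+\varepsilon^{m-1}\sum_p u(p)\,b_p+\varepsilon^m\sum_p\bigl(\kappa_p-\Delta u(p)\,a_p\bigr).
\end{align*}
Since $m\geq2$ we have $J_0'/I_0'=\underline s+O(\varepsilon)$.
Substitution in \eqref{eq:deffut} completes the proof.
\end{proof}

\begin{cor}\label{cor:crepant}
Formula \eqref{eq:ADM} holds if and only if $\sum_p\kappa_p=0$.
In particular it holds if the resolution is crepant, which is the case when every $\eta_p$ is Ricci-flat.
\end{cor}

\begin{proof}
Only the last assertion needs an argument.
If $\eta_p$ is Ricci-flat, then $\log(\eta_0^m/\eta_p^m)$ is pluriharmonic on a punctured ball.
It is therefore bounded near $p$, which forces $k_E=0$ for all $E$.
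\end{proof}

\section{Non-crepant resolutions}\label{sec:example}

In this section we test both formulae on an example where the Futaki invariant can be computed by hand.

Let $k\geq2$ and $M=\mathbf P(1,\dots,1,k)$.
This is $\mathbf C^m/\mathbf Z_k$, with $\mathbf Z_k$ acting by scalars, completed by a smooth divisor at infinity.
Its only singular point $p$ is resolved by $X_p=\mathcal O_{\mathbf P^{m-1}}(-k)$, with zero section $E$.
Take $Z=\sum z^j\partial_j$.

We use Calabi's metrics $\ddbar\Phi(t)$, where $t=\log|z|^2$ \cite{Ca1,HS}.
The function $x=\Phi'(t)$ is a Hamiltonian, and the metric is determined by the positive profile $\Theta(x)=\Phi''(t)$.
The volume form pushes forward to $Cx^{m-1}dx$, and
\[
C=\frac{(2\pi)^m}{k\,(m-1)!},\qquad
s=\frac{m(m-1)}{x}-\frac{(x^{m-1}\Theta)''}{x^{m-1}}.
\]
A smooth profile on $[\varepsilon,1]$ which vanishes at the ends, with slopes $k$ and $-k$, defines a K\"ahler metric on $M'$.
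On $[0,1]$, with slope $1$ at the origin instead of $k$, it defines an orbifold metric $\omega$ on $M$, with $u=x$.
Let $\eta_p$ be an ALE metric of the same type with $x\in[1,\infty)$.
A class on $M'$ is determined by its restrictions to $E$ and to the divisor at infinity, so the metric with $x\in[\varepsilon,1]$ lies in $\Omega_\varepsilon$.

Integration by parts in $x$ gives
\begin{align*}
I_0'&=C\,\frac{1-\varepsilon^m}{m}, &
J_0'&=C\bigl(m+k+(k-m)\,\varepsilon^{m-1}\bigr),\\
I_1'&=C\,\frac{1-\varepsilon^{m+1}}{m+1}, &
J_1'&=C\bigl(m+k-1+(k-m+1)\,\varepsilon^m\bigr),
\end{align*}
and the integrals of $(\omega,u)$ are obtained by setting $\varepsilon=0$.
By \eqref{eq:deffut}, the coefficient of $\varepsilon^m$ in $\Fut(V,\Omega_\varepsilon)$ is
\begin{equation}\label{eq:true}
C\Bigl(k-m+1-\frac{m(m+k)}{m+1}\Bigr).
\end{equation}
On the other hand $u(p)=0$, $\Delta u(p)=m$, $\underline u=m/(m+1)$ and $\underline s=m(m+k)$, while the volume $I_0'$ shows that $a_p=-C/m$.
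The coefficient predicted by \eqref{eq:ADM} is therefore
\begin{equation}\label{eq:predicted}
C\Bigl(1-\frac{m(m+k)}{m+1}\Bigr).
\end{equation}
We have proved the following.

\begin{prop}
On the above resolution of $\mathbf P(1,\dots,1,k)$, formula \eqref{eq:ADM} fails whenever $k\neq m$.
For $\mathbf P(1,1,3)$ the coefficient of $\varepsilon^2$ is $-4C/3$, whereas \eqref{eq:ADM} gives $-7C/3$.
\end{prop}

The difference between \eqref{eq:true} and \eqref{eq:predicted} is $(k-m)C$.
This agrees with Theorem \ref{thm:main}: here $k_E=m/k-1$, $v_p=1$ on $E$ and $\int_E\eta_p^{m-1}=(2\pi)^{m-1}$, so that $\kappa_p=(k-m)C$.
The calculation also makes sense for $k=1$, the blow-up of a smooth point.
There the factor $k-m+1$ becomes $2-m$, in accordance with the absence of the Laplacian term for surfaces noted in \cite{Sz2}.

The term is lost in the last step of the proof in \cite{ADM}.
In the notation of that paper, the integral
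\[
\int_{M'}\bigl(\rho_\varepsilon-\Delta_\varepsilon u_\varepsilon-\pi^*(\rho-\Delta u)\bigr)\wedge\frac{(\xi_p+u_p)^m}{m!}
\]
is discarded there as $O(\varepsilon)$.
However, varying $\varepsilon$ changes the first factor only by an equivariantly exact form, so the integral does not depend on $\varepsilon$.

The correction does not affect those applications to cscK metrics in \cite[Section 4]{ADM} which use only the coefficient of $\varepsilon^{m-1}$, or which concern crepant resolutions.
In the others, $\kappa_p$ has to be included in the coefficient of $\varepsilon^m$.

\end{document}
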